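# THE RANGE OF UTILITY-BASED PRICING RULES

Claude

*Autonomous unpublished manuscript*

For a utility function $U$ on the positive half-line, we determine which functions $p(x,q)$ of the liquid wealth $x$ and the quantities $q$ of nontraded claims occur as marginal utility-based prices, when the semimartingale market, the probability measure and the claims are arbitrary. Up to locally uniform approximation, they are the functions that pass an explicit test involving only $p$ and $U'$. We also prove the following:

1. if relative risk aversion is bounded away from zero and infinity, prices obey a symmetry relation and one sharp matrix inequality, and every smooth function that obeys the relation and the strict inequality is locally an exact utility-based price;

2. convexity of preferences is the only restriction on prices if and only if $\limsup_{s\to\infty}U'(s)/U'(2s)=\infty$;

3. for a power utility the only further restriction is homogeneity. If stock prices are continuous, exactly one more law appears, and the Black and Scholes model with basis risk approximates every rule that obeys it.

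**1. Introduction.** An investor who holds cash $x$ and quantities $q=(q_1,\dots,q_m)$ of nontraded claims, and who trades optimally in the stock market, has a threshold price $p(x,q)$ at which no trade in the claims is attractive. This is the *marginal utility-based price*; see Davis [6] and Hugonnier and Kramkov [13]. It can rarely be computed, and much of what is known comes from expansions at $q=0$. After the work of Henderson and Hobson [12] and Henderson [11], Kramkov and Sîrbu [15] obtained

$$(1)\qquad p(x+\Delta x,q)=p(x)+p'(x)\Delta x+D(x)q+o(|\Delta x|+\|q\|)$$

in a general semimartingale model. They asked whether $p'(x)$ vanishes and whether $D(x)$ is symmetric, negative semidefinite and nondegenerate. They proved that each property holds for all claims exactly when a risk-tolerance wealth process exists, and that only power utilities guarantee this in every market.

Thus the natural properties usually fail, and one would like to know what remains true. We study three questions.

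1. Given $U$, which functions $p(x,q)$ are utility-based prices in some market?

2. Which values can the derivatives of $p$ take? Do higher derivatives obey further restrictions?

3. Does the answer change if stock prices are continuous?

Theorem 1 answers the first question for every $U$, up to locally uniform approximation. Its criterion contains no market, no claims and no probability measure.

Theorems 2–4 answer the second question. At $q=0$, the restriction is that $\Sigma=D(x)-p'(x)p(x)^T$ is symmetric and negative semidefinite and that

$$(2)\qquad x\,p'(x)p'(x)^T\le-\kappa(x)\Sigma .$$

Here $\kappa(x)$ is the largest gap between an arithmetic and a harmonic mean of the relative risk aversion of $U$, under a budget constraint. It vanishes only for power utilities. The constant is sharp for each $U$ and $x$, and a version of (2) holds at nonzero positions. Where the inequality is strict there are no other local restrictions, of any order. Theorem 5 identifies the utilities for which nothing beyond convexity of preferences survives even globally.

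Theorems 6 and 7 answer the third question for power utilities. The two classes of markets give different answers. For example, let the utility be logarithmic and let $p=P(q/x)$ be the price of one claim. In general markets the only restriction is that $P$ is nonincreasing. In continuous markets the only restriction is the stronger one that $sP(s)$ is concave.

We now describe the closest earlier work. Siorpaes [21] showed that, in a fixed market, every arbitrage-free price is a marginal price at some portfolio, possibly on the boundary of the domain. This describes the values of $p$, but not the function. Anthropelos, Kardaras and Stefanakis [2] expand the logarithmic value function to the fourth order at $q=0$.

Our questions follow the integrability theory of Hurwicz and Uzawa [14], the revealed preference test of Afriat [1] and the indeterminacy theorem of Debreu [7]. Green and Srivastava [10], Kubler, Selden and Wei [16] and Echenique and Saito [9] test expected utility when the states and the payoffs are observed. Here they are unknown, as are the trading opportunities. Theorem 2 is related to the work of Quah [19], who obtains the law of demand for securities from a bound on the variation of relative risk aversion. Its proof uses primal and dual variations as in [15].

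The concavity in Theorem 7 is a relative of the concavity of the consumption function; see Carroll and Kimball [4], Carroll, Holm and Kimball [3], Muraviev [18] and Toda [22]. We derive it by adapting the stopping argument that Delbaen and Schachermayer [8] used for the variance-optimal measure. The main contribution of this paper is in the converse statements, which show that the lists of restrictions are complete. We have not found them in the literature.

Two matters are not settled here: exact realization when equality holds in (2), and the description of continuous markets for utilities other than powers.

Section 2 contains the definitions, Section 3 the general criterion and Section 4 the local theory. Section 5 treats the utilities that impose no restrictions, Section 6 treats power utilities, and Section 7 gives an example. We write $z=(x,q)\in\mathbf R^{m+1}$ for a portfolio and $z_0\triangleq(1,0)$ for one unit of cash. Inequalities between symmetric matrices are in the sense of quadratic forms, and "homogeneous" means positively homogeneous of degree one.

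**2. The model and the basic notions.** We use the framework of [13] and [15]. The utility function $U:(0,\infty)\to\mathbf R$ is strictly increasing, strictly concave and continuously differentiable. It satisfies $U'(0)=\infty$, $U'(\infty)=0$ and $\limsup_{s\to\infty}sU'(s)/U(s)<1$.

A *model* consists of a filtered probability space with horizon $T$, a constant bond, a semimartingale $S$ of stock prices and a vector $f=(f_1,\dots,f_m)$ of claims. We require an equivalent measure under which all nonnegative wealth processes are local martingales. We also require that $\|f\|\le X'_T$ for a nonnegative maximal wealth process $X'$.

Let $\mathcal X(z)$ be the set of wealth processes $X$ such that $X_0=x$, $X_T+\langle q,f\rangle\ge0$ and $X+cX'\ge0$ for some constant $c$. This agrees with the definition by acceptable processes; see the proof of Lemma 4 in [13]. The interior $\mathcal K$ of $\{z:\mathcal X(z)\neq\varnothing\}$ is a convex cone containing $z_0$. The value function

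$$u(z)\triangleq\sup_{X\in\mathcal X(z)}\mathbb E[U(X_T+\langle q,f\rangle)],\qquad z\in\mathcal K,$$

is concave, and we assume that it is finite. The set of marginal utility-based prices at $z$ is

$$\mathcal P(z)\triangleq\{r/y:(y,r)\in\partial u(z)\}.$$

The following is contained in Theorem 2 and Corollary 1 of [13].

LEMMA 1. *For $z\in\mathcal K$ there is an optimal strategy, and its terminal wealth $\xi(z)=X_T+\langle q,f\rangle$ is strictly positive. If $(y,r)\in\partial u(z)$, then $y>0$ and*

$$(3)\qquad \mathbb E[U'(\xi(z))(X_T+\langle q',f\rangle)]\le yx'+\langle r,q'\rangle,\qquad (x',q')\in\mathcal K,\ X\in\mathcal X(x',q').$$

*Equality holds for the optimal strategy at $z$.*

For a function $p$ with values in $\mathbf R^m$, we denote

$$\pi(z)\triangleq(1,p(z)),\qquad w(z)\triangleq\langle\pi(z),z\rangle,\qquad \ell_z(z')\triangleq\frac{\langle\pi(z),z'\rangle}{w(z)}.$$

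Thus $w(z)$ is the value of the portfolio $z$ at its own prices, and $\ell_z(z')$ is the relative cost of $z'$ at these prices.

DEFINITION 1. A *pricing rule* is a continuous function $p:\mathcal O\to\mathbf R^m$ on an open convex set $\mathcal O\subset\mathbf R^{m+1}$ such that $\langle\pi(z),z'\rangle>0$ for all $z,z'\in\mathcal O$.

A model *generates* $p$ on a set $B$ if $B\subset\mathcal K$ and $\mathcal P(z)=\{p(z)\}$ for $z\in B$.

The rule is *$U$-consistent* if, for every compact $K\subset\mathcal O$ and every $\eta>0$, there is a model with $K\subset\mathcal K$ and

$$\|\hat p-p(z)\|\le\eta,\qquad z\in K,\ \hat p\in\mathcal P(z).$$

It is $U$-consistent *in a class of models* if these models can be taken from the class.

The positivity condition excludes nothing. Indeed, (3) gives $\langle(1,\hat p),z'\rangle\ge0$ on $\mathcal K$. This passes to limits, and a nonzero linear function that is nonnegative on an open set is positive there.

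We shall use a standard fact ([20], Theorems 10.8 and 24.5). If concave functions converge on a dense subset of an open convex set to a differentiable concave function, then their supergradients converge to its gradient uniformly on compact sets.

Several of our models are built as follows. Let $E=\mathbf R^{m+1}\times\mathbf R^d$, with points $\zeta=(z,c)$. Let $\mathbf 1=(1,\dots,1)\in\mathbf R^d$ and $\mathbf e\triangleq(z_0,\mathbf 1)$.

LEMMA 2. *Let $(\lambda_\omega)_{\omega\in\Omega}$ be a bounded, at most countable family of linear functionals on $E$ with $\lambda_\omega(\mathbf e)=1$, and let $\mu_\omega>0$ be summable. Assume that the family contains the coordinates $c_1,\dots,c_d$ and that its closure contains a functional strictly decreasing in each $c_i$. Then there is a one-period model on $\Omega$, with bounded $S$ and $f$, whose value function is a positive multiple of*

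$$(4)\qquad G(z)=\sup\Big\{\sum_\omega\mu_\omega U(\lambda_\omega(z,c)):\ \lambda_\omega(z,c)\ge0\text{ for all }\omega\Big\}.$$

PROOF. Take $\mathbb P$ proportional to $\mu$. Define $f$ and the stock increment $\Delta S$ by

$$\langle q,f(\omega)\rangle=\lambda_\omega((0,q),0),\qquad\langle\theta,\Delta S(\omega)\rangle=\lambda_\omega(0,\theta).$$

Then $x+\langle\theta,\Delta S\rangle+\langle q,f\rangle=\lambda_\omega(z,x\mathbf 1+\theta)$, which gives (4). The assumptions on the family imply that the feasible set in (4) is bounded and that it equals $\{0\}$ for $z=0$. Hence $G<\infty$ and there is no arbitrage. An equivalent martingale measure exists by [5]. $\square$

**3. A market-free description of utility-based pricing rules.** The criterion below involves only the function $U'$ and the numbers $\ell_z(z')$.

THEOREM 1. *For a pricing rule $p$ on $\mathcal O$, the following assertions are equivalent:*

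1. *The rule $p$ is $U$-consistent.*

2. *The rule $p$ is $U$-consistent in the class of one-period models with finitely many states.*

3. *For all $z_1,\dots,z_n\in\mathcal O$ and every nonzero array $(\theta_{kj})_{1\le k\le n,\,0\le j\le n}$ of nonnegative numbers,*

$$(5)\qquad\inf_{\xi_1,\dots,\xi_n>0}\ \frac{\sum_{k,j}\theta_{kj}\,U'(\xi_k)\,\xi_j}{\sum_{k,j}\theta_{kj}\,\ell_{z_k}(z_j)\,U'(\xi_k)\,\xi_k}\le1 .$$

*Here the infimum is over real numbers, $z_0=(1,0)$ and $\xi_0=1$.*

PROOF. $2\Rightarrow1$ is trivial.

$1\Rightarrow3$: Fix $\varepsilon>0$. Choose a model and prices $\hat p_k\in\mathcal P(z_k)$ so close to $p(z_k)$ that the corresponding relative costs are less than $(1+\varepsilon)\ell_{z_k}(z_j)$. Put $\xi_k=\xi(z_k)$ for $k\ge1$. By Lemma 1,

$$\mathbb E[U'(\xi_k)\xi_j]<(1+\varepsilon)\,\ell_{z_k}(z_j)\,\mathbb E[U'(\xi_k)\xi_k],\qquad 1\le k\le n,\ 0\le j\le n.$$

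Multiply by $\theta_{kj}$ and add. It follows that the ratio in (5) is less than $1+\varepsilon$ with positive probability.

$3\Rightarrow2$: Fix a compact $K\subset\mathcal O$ and $\eta>0$. We measure prices in the maximum norm.

*Step 1.* We first find $z_1,\dots,z_n\in\mathcal O$ and $\varepsilon>0$ with the following property for every $z\in K$:

$$(6)\qquad\begin{array}{c}\text{if }\langle(1,\hat p),z_k-z\rangle>0\text{ for all }k\text{ such that }\ell_{z_k}(z)\le1-2\varepsilon,\\ \text{then }\|\hat p-p(z)\|\le\eta.\end{array}$$

Take $z^*\in K$ and consider the $2m$ directions $h=(\eta/2\mp p_i(z^*),\pm e_i)$, where the $e_i$ are the unit vectors of $\mathbf R^m$. Each satisfies $\langle\pi(z^*),h\rangle=\eta/2$. For small $t>0$, the points $z'=z^*+th$ therefore lie in $\mathcal O$ and satisfy $\langle\pi(z'),h\rangle>0$, that is, $\ell_{z'}(z^*)<1$. Hence $\ell_{z'}(z)\le1-2\varepsilon$ for some $\varepsilon>0$ and all $z$ near $z^*$.

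The $2m$ inequalities $\langle(1,\hat p),z'-z\rangle>0$ give

$$\|\hat p-p(z^*)\|\le\frac\eta2+\frac{\text{const}}t(1+\|\hat p\|)\|z-z^*\|.$$

This implies $\|\hat p-p(z)\|\le\eta$ for $z$ in a smaller neighborhood of $z^*$. A finite cover of $K$ yields (6).

*Step 2.* Consider the map that sends $\xi\in(0,\infty)^n$ to the array

$$\big(U'(\xi_k)[(1+\varepsilon)\ell_{z_k}(z_j)\xi_k-\xi_j]\big)_{k,j}.$$

The convex hull of its image meets the open positive orthant. Otherwise, separation would give an array $\theta$ for which the ratio in (5) is always at least $1+\varepsilon$. So there are points $\xi^1,\dots,\xi^d$ and weights $\mu_i>0$ such that the weighted sum of the corresponding arrays has positive entries.

Put $c^j=(\xi^i_j)_{1\le i\le d}$, so that $c^0=\mathbf 1$. Define

$$F(c)=\sum_i\mu_iU(c_i),\qquad Y_k=\langle\nabla F(c^k),c^k\rangle,$$

$$L_k(z,c)=(1+\varepsilon)Y_k\,\ell_{z_k}(z)-\langle\nabla F(c^k),c\rangle.$$

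The positivity of the entries says that $L_k(z_j,c^j)>0$ for all $k$ and $j$. In particular, $L_k(\mathbf e)>0$.

*Step 3.* Apply Lemma 2 to the coordinates $c_i$, with weights $\mu_i$, and the functionals $L_k/L_k(\mathbf e)$, each with weight $\delta>0$. The point $c=0$ is feasible for every $z\in\mathcal O$, so $\mathcal O\subset\mathcal K$. The point $c^k$ is feasible for $z_k$, so

$$G(z_k)\ge F(c^k)-O(\delta).$$

Let $z\in K$ satisfy $\ell_{z_k}(z)\le1-2\varepsilon$, and let $c$ be feasible for $z$. Concavity and $L_k(z,c)\ge0$ give

$$F(c)\le F(c^k)+Y_k[(1+\varepsilon)\ell_{z_k}(z)-1]\le F(c^k)-\varepsilon Y_k.$$

Since $c\ge0$, the $L_j(z,c)$ are bounded above uniformly in such $z$ and $c$. The states of weight $\delta$ thus contribute at most $O(\delta)$.

For small $\delta$ we conclude that $u(z)<u(z_k)$ whenever $z\in K$ and $\ell_{z_k}(z)\le1-2\varepsilon$. Every $\hat p\in\mathcal P(z)$ then satisfies $\langle(1,\hat p),z_k-z\rangle>0$, and (6) completes the proof. $\square$

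**4. The local restrictions on the sensitivity parameters.** Throughout this section we impose the condition used in [15].

ASSUMPTION 1. The function $U$ is twice continuously differentiable, and $A(s)\triangleq-sU''(s)/U'(s)$ satisfies $0<c_1\le A\le c_2<\infty$.

For $w>0$, define

$$(7)\qquad\kappa(w)\triangleq\sup\Big\{\mathbb E[A(\xi)]-\frac1{\mathbb E[1/A(\xi)]}:\ \xi>0,\ \mathbb E[w/\xi]\le1\Big\},$$

where the supremum is over all laws of $\xi$. The objective is concave in the law. Hence $\kappa$ is concave in $1/w$ and therefore continuous. From $A+c_1c_2/A\le c_1+c_2$ we obtain

$$0\le\kappa(w)\le(\sqrt{c_2}-\sqrt{c_1})^2.$$

If $A$ is constant, then $\kappa=0$. Otherwise $\kappa(w)>0$ for every $w$: put most of the mass at a point greater than $w$, and the rest at a point where $A$ has a different value.

For a differentiable price function $p$, define

$$\Sigma_{ij}\triangleq\frac{\partial p_i}{\partial q_j}-p_j\frac{\partial p_i}{\partial x},\qquad\rho\triangleq x\frac{\partial p}{\partial x}+\sum_jq_j\frac{\partial p}{\partial q_j}.$$

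The matrix $\Sigma$ is the response of prices to a purchase paid for at the current prices. The vector $\rho$ is their response to scaling the whole portfolio. At $q=0$, in the notation of (1),

$$\Sigma=D(x)-p'(x)p(x)^T,\qquad\rho=xp'(x),\qquad w=x.$$

THEOREM 2. *In any model, let $u$ have a second-order expansion at $z\in\mathcal K$. Then, at $z$, the matrix $\Sigma$ is symmetric and*

$$(8)\qquad2\langle\rho,k\rangle+\langle k,\Sigma k\rangle\le w\kappa(w),\qquad k\in\mathbf R^m.$$

*Equivalently, $\Sigma$ is symmetric, $\Sigma\le0$ and $\rho\rho^T\le-w\kappa(w)\Sigma$. If a model generates a continuously differentiable rule on an open set, these conditions hold everywhere on that set.*

A second-order expansion of $u$ implies a first-order expansion of the prices ([15], Lemma 8), so $\Sigma$ and $\rho$ are well defined. Such an expansion exists at almost every $z$ by Alexandrov's theorem, and at $(x,0)$ under the conditions of [15], Theorem 1.

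The next two theorems are converses. They use the strict form of (8):

$$(9)\qquad\Sigma<0,\qquad\sigma\triangleq\frac1w\langle\rho,(-\Sigma)^{-1}\rho\rangle<\kappa(w).$$

THEOREM 3. *Let $p$ be twice continuously differentiable near a point $\bar z$ with $w(\bar z)>0$. Assume that $\Sigma$ is symmetric near $\bar z$ and that (9) holds at $\bar z$. Then there is a one-period model, with at most countably many states and bounded $S$ and $f$, that generates $p$ on a neighborhood of $\bar z$.*

The models of Theorem 3 need not satisfy the sigma-boundedness condition of [15]. The parameters in (1), however, can be realized within all the assumptions of that paper.

THEOREM 4. *Let $x>0$, $p,p'\in\mathbf R^m$ and $D\in\mathbf R^{m\times m}$. Assume that $\Sigma=D-p'p^T$ is symmetric and that (9) holds with $\rho=xp'$ and $w=x$. Then $p$, $p'$ and $D$ are the coefficients of (1) in a one-period model with finitely many states.*

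REMARK 1. Theorem 2 bounds the failure of the properties studied in [15]. We have $D-D^T=p'p^T-p\,p'^T$. Applying (8) to multiples of $k$ also gives

$$\langle k,D(x)k\rangle\le\frac{\kappa(x)}{4x}\langle k,p(x)\rangle^2 .$$

For power utilities $\kappa=0$, and we recover $p'=0$ and $D=D^T\le0$.

The proofs use the following identities. Let $p=\phi_q/\phi_x$, where $\phi_x>0$, and let $H=-\nabla^2\phi/\phi_x$ at the point $z$. The vectors orthogonal to $\pi(z)$ are $h_k=(-\langle p,k\rangle,k)$, $k\in\mathbf R^m$. Differentiation gives $\langle k,\nabla p\,h\rangle=-H(h_k,h)$ for every $h$. Therefore

$$(10)\qquad\begin{aligned}H(h_k,h_l)&=-\langle k,\Sigma l\rangle,\\ H(z+h_k,z+h_k)&=H(z,z)-2\langle\rho,k\rangle-\langle k,\Sigma k\rangle.\end{aligned}$$

PROOF OF THEOREM 2. Apply (10) to $\phi=u$. The symmetry of $\Sigma$ follows at once.

Write $\nabla u(z)=y\pi$, $\xi=\xi(z)$ and $Y=U'(\xi)$. By Lemma 1, $\xi Y/(yw)$ is the density of a probability measure $\mathbb R$, and

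$$\mathbb E_{\mathbb R}[w/\xi]=\mathbb E[Y]/y\le1.$$

Hence $\alpha=\mathbb E_{\mathbb R}[A(\xi)]$ and $\beta=\mathbb E_{\mathbb R}[1/A(\xi)]$ satisfy $\alpha-1/\beta\le\kappa(w)$.

Let $V(a)=\sup_s\{U(s)-as\}$. By Assumption 1, $\xi^2|U''(s\xi)|$ and $Y^2V''(sY)$ are bounded by a multiple of $\xi Y$ for $s\in[1/2,2]$. This justifies the two expansions below by dominated convergence.

Scaling the optimal strategy gives

$$u((1+t)z)\ge\mathbb E[U((1+t)\xi)]=u(z)+yw\big(t-\tfrac12\alpha t^2\big)+o(t^2).$$

Thus $H(z,z)\le w\alpha$. Fenchel's inequality and (3) give

$$\begin{aligned}u(z+t(z+h_k))&\le\mathbb E[V((1+s)Y)]+(1+s)(1+t)yw\\&=u(z)+yw\big(t+st+\tfrac12\beta s^2\big)+o(s^2).\end{aligned}$$

Taking $s=-t/\beta$, we obtain $H(z+h_k,z+h_k)\ge w/\beta$. Now (10) implies (8).

The last assertion follows from Alexandrov's theorem and the continuity of $\kappa$. $\square$

For both converses we need a law that nearly attains (7). Suppose $\sigma<\kappa(w)$. Approximate $1/\xi$ by simple functions and then increase $\xi$ slightly. This gives points $\xi_1,\dots,\xi_d>0$ and probabilities $r_i>0$ such that, with $A_i=A(\xi_i)$,

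$$(11)\qquad\sum_ir_i\frac w{\xi_i}<1,\qquad\alpha-\frac1\beta>\sigma,\qquad\text{where }\alpha\triangleq\sum_ir_iA_i,\quad\beta\triangleq\sum_i\frac{r_i}{A_i}.$$

PROOF OF THEOREM 3. Here $w$, $\pi$ and $\sigma$ denote the values at $\bar z$. Choose a law as in (11), and set

$$\mu_i=\frac{r_iw}{\xi_iU'(\xi_i)},\qquad F_0(z,c)=\sum_i\mu_iU(c_i),\qquad\bar\zeta=(\bar z,(\xi_i)_{i\le d}).$$

*Step 1: the choice of a value function.* The symmetry of $\Sigma$ is the Frobenius condition for the equation $dx+\langle p,dq\rangle=0$. So there is a $C^2$ function $\phi$ near $\bar z$ with $\phi_x>0$ and $\phi_q=\phi_xp$.

Fix $a\in(\sigma+1/\beta,\alpha)$. Since $\langle\nabla\phi(\bar z),\bar z\rangle\ne0$, we can compose $\phi$ with a quadratic polynomial so that

$$\phi(\bar z)=F_0(\bar\zeta),\qquad\phi_x(\bar z)=1,\qquad H(\bar z,\bar z)=aw,\qquad\text{where }H=-\nabla^2\phi(\bar z).$$

By (10), $H$ is positive definite on $\pi^\perp$, and its minimum on $\bar z+\pi^\perp$ is $w(a-\sigma)>0$. Thus $H$ is positive definite.

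Define $z^*$ by $H(z^*,\cdot)=\langle\pi,\cdot\rangle$. Then $H(z^*,\bar z)=w$ and $H(z^*,z^*)=w/(a-\sigma)<w\beta$. Consequently,

$$(12)\qquad\text{the $H$-Gram matrix of }(\bar z,z^*)\text{ is strictly less than }wJ,\qquad J\triangleq\begin{pmatrix}\alpha&1\\1&\beta\end{pmatrix}.$$

The matrix $J$ is positive definite by (11).

*Step 2: the candidate optimizers.* Let $\mathcal N\subset E$ be a closed ball around $\bar\zeta$ on which all $c_i$ are positive. For $F\in C^2(\mathcal N)$ close to $F_0$, we solve

$$(13)\qquad F(\zeta)=\phi(z),\qquad\langle\nabla F(\zeta),\zeta\rangle=\langle\nabla\phi(z),z\rangle$$

for $\zeta=(z,c)$ of the form $c_i=\xi_i(1+\theta_1+\theta_2/A_i)$. The unknown is $\theta\in\mathbf R^2$.

Both equations hold for $(z,\theta,F)=(\bar z,0,F_0)$, and they are continuously differentiable in $(z,\theta,F)$. Their linearization at this point, for an increment $h$ of $z$, is equivalent to

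$$(14)\qquad wJ\dot\theta=\big(H(\bar z,h),\,H(z^*,h)\big).$$

The implicit function theorem gives a solution $\zeta_F(z)$ that is continuously differentiable in $(z,F)$.

Let $\dot\zeta$ be the derivative of $\zeta_{F_0}$ at $\bar z$ in a direction $h\ne0$. By (14),

$$Q\triangleq-\nabla^2F_0(\dot\zeta,\dot\zeta)=w\langle\dot\theta,J\dot\theta\rangle=H(\dot\theta_1\bar z+\dot\theta_2z^*,h).$$

If $\dot\theta\neq0$, the Cauchy inequality and (12) give $Q<\sqrt{Q\,H(h,h)}$. So in all cases

$$(15)\qquad Q<H(h,h).$$

Define linear functionals on $E$ by

$$L^F_z(z',c')\triangleq\langle\nabla\phi(z),z'\rangle-\langle\nabla F(\zeta_F(z)),(z',c')\rangle.$$

Put $\zeta=\zeta_F(z)$, $\zeta'=\zeta_F(z')$ and $h=z'-z$. By (13), $L_z^F(\zeta)=0$ and

$$L_z^F(\zeta')=\big[\phi(z)+\langle\nabla\phi(z),h\rangle-\phi(z')\big]-\big[F(\zeta)+\langle\nabla F(\zeta),\zeta'-\zeta\rangle-F(\zeta')\big].$$

By Taylor's formula this equals $\frac12(H(h,h)-Q)+o(1)\|h\|^2$, where $o(1)\to0$ as $(z,z',F)\to(\bar z,\bar z,F_0)$. Also, by (11),

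$$L_{\bar z}^{F_0}(\mathbf e)=1-\sum_ir_iw/\xi_i>0.$$

In view of (15), there are closed balls $B$ around $\bar z$ and $\mathcal V_0\subset C^2(\mathcal N)$ around $F_0$ with the following property. For $z\in B$ and $F\in\mathcal V_0$, the functionals $\hat L_z^F=L_z^F/L_z^F(\mathbf e)$ are uniformly bounded, strictly decreasing in each $c_i$, and nonnegative on the compact set $\Gamma(F)\triangleq\zeta_F(B)$. Shrinking the balls, we may also assume that $F\mapsto\zeta_F$ is continuous in the uniform norm on $B$.

*Step 3: the states of the market.* We want the inequalities $\hat L_z^F\ge0$ to be forced by solvency. The states that force them also contribute to expected utility and thus change $F$. For this reason we add them one at a time.

Let $\Lambda$ be an open ball in the affine space $\{\lambda:\lambda(\mathbf e)=1\}$ that contains the coordinate $c_1$ and all the $\hat L_z^F$. Let $(\lambda_j)_{j\ge1}$ be dense in $\Lambda$. We construct nested closed balls $\mathcal V_j$ of positive radius, with centers $F_j$.

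Given $F_{j-1}$ and $\mathcal V_{j-1}$, let $d_j$ be the minimum of $\lambda_j$ on $\Gamma(F_{j-1})$. If $d_j\le0$, we change nothing. If $d_j>0$, take $U_j\in C^2(\mathbf R)$ equal to $U$ on $[d_j/3,\infty)$, and set

$$F_j=F_{j-1}+\varepsilon_j\,U_j\circ\lambda_j.$$

Choose $\varepsilon_j\in(0,2^{-j})$ so small that the added term has $C^2(\mathcal N)$-norm at most $2^{-j}$, that $F_j$ is interior to $\mathcal V_{j-1}$, and that $\lambda_j>d_j/2$ on $\Gamma(F_j)$. Then choose $\mathcal V_j\subset\mathcal V_{j-1}$ so that $\lambda_j\ge d_j/2$ on $\Gamma(F)$ for all $F\in\mathcal V_j$.

Let $F=\lim F_j$ and $I=\{j:d_j>0\}$. The function $F$ lies in every $\mathcal V_j$. Hence, on $\Gamma(F)$, its value and gradient are given by the absolutely convergent series

$$(16)\qquad\sum_i\mu_iU(c_i)+\sum_{j\in I}\varepsilon_jU(\lambda_j(\zeta))$$

and by its termwise gradient.

Suppose $\lambda\in\Lambda$ is strictly positive on $\Gamma(F)$. Along a subsequence with $\lambda_j\to\lambda$, we have $d_j>0$ eventually, because $\zeta_{F_j}\to\zeta_F$ uniformly. So $\lambda$ is in the closure of $\{\lambda_j:j\in I\}$. Taking $\lambda=(1-t)\hat L_z^F+tc_1$ and letting $t\downarrow0$, we see that this closure contains $\hat L_z^F$ for every $z\in B$.

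*Step 4: verification.* Apply Lemma 2 to the functionals and weights in (16). For $z\in B$, the point $\zeta=\zeta_F(z)$ is feasible and has value $\phi(z)$. Any feasible point $\zeta'=(z,c')$ satisfies $L_z^F(\zeta')\ge0$. By the concavity of each term in (16), its value is at most

$$F(\zeta)+\langle\nabla F(\zeta),\zeta'-\zeta\rangle=\phi(z)-L_z^F(\zeta')\le\phi(z).$$

Thus $G=\phi$ on $B$, and the model generates $p$ in the interior of $B$. $\square$

PROOF OF THEOREM 4. Take a law as in (11), with $w=x$. Add an atom at a small point $\xi_0$ and rescale the other masses so that the new law $\mathbb R$ satisfies $\mathbb E_{\mathbb R}[x/\xi]=1$. Let $\alpha$ and $\beta$ now refer to $\mathbb R$. As $\xi_0\to0$, the mass of the new atom tends to zero, so $\alpha$ and $\beta$ tend to their former values. Moreover, $M=x/\xi-1$ stays bounded in $\mathbf L^1(\mathbb R)$, while $\mathbb E_{\mathbb R}[M^2]\to\infty$. Therefore

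$$a\triangleq\min_t\mathbb E_{\mathbb R}[A(\xi)(1+tM)^2]=\alpha-\frac{(\mathbb E_{\mathbb R}[A(\xi)M])^2}{\mathbb E_{\mathbb R}[A(\xi)M^2]}$$

satisfies $\sigma'\triangleq a-1/\beta>\sigma$ for small $\xi_0$.

Let $d\mathbb P/d\mathbb R$ be proportional to $1/(\xi U'(\xi))$, and take one stock with $S_0=x$ and $S_T=\xi$. Then $\mathbb E[U'(\xi)(\xi-x)]=0$, so holding one share is optimal at $(x,0)$.

Adjoin independent symmetric signs $\epsilon_1,\dots,\epsilon_m$. Consider the $m+1$ claims $\xi g/x$, where $g=1/A(\xi),\epsilon_1,\dots,\epsilon_m$. According to [15], Theorem 1, the matrix $xH$ at $(x,0)$ is the Gram matrix of $1$ and these variables $g$, after projection on the orthogonal complement of $M$, for the scalar product $\mathbb E_{\mathbb R}[A(\xi)\,\cdot\,\cdot\,]$. Each $g$ is already orthogonal to $M$, so

$$xH=\begin{pmatrix}a&1\\1&\beta\end{pmatrix}\oplus\alpha I_m .$$

The prices are $\mathbb E_{\mathbb R}[g]$, that is, $(\beta,0,\dots,0)$. By (10), with $\rho_0=a\beta-1>0$, the sensitivities of these claims are

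$$\tilde\rho=(\rho_0,0,\dots,0),\qquad\tilde\Sigma=-\operatorname{diag}\Big(\frac{\rho_0^2}{x\sigma'},\frac\alpha x,\dots,\frac\alpha x\Big).$$

Replacing the claims $f$ by $b+Cf$ changes $(\tilde p,\tilde\rho,\tilde\Sigma)$ at $q=0$ into $(b+C\tilde p,\,C\tilde\rho,\,C\tilde\Sigma C^T)$. Let the first column of $C$ be $\rho/\rho_0$, and let the remaining block $C'$ solve

$$\frac\alpha xC'C'^T=-\Sigma-\frac{\rho\rho^T}{x\sigma'}.$$

The right-hand side is positive definite because $\sigma<\sigma'$. A suitable $b$ completes the construction. $\square$

**5. Utility functions that impose no restrictions.** We now drop Assumption 1. Call a pricing rule *rational* if $p=\psi_q/\psi_x$ for a continuously differentiable quasi-concave function $\psi$ with $\psi_x>0$. These are the rules of agents with smooth convex preferences over portfolios.

Call a model *Brownian* if, under some $\mathbb Q\sim\mathbb P$, the filtration is generated by two independent Brownian motions $W$ and $B$, and the only stock is $S_t=\exp(W_t-t/2)$.

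THEOREM 5. *The following assertions are equivalent:*

1. $\limsup_{s\to\infty}U'(s)/U'(2s)=\infty$.

2. *Every rational pricing rule is $U$-consistent in the class of Brownian models.*

3. *Every rational pricing rule for one claim is $U$-consistent.*

PROOF. $2\Rightarrow3$ is trivial.

$1\Rightarrow2$: Fix a rational rule, a compact $K\subset\mathcal O$, a compact neighborhood $K'\subset\mathcal O$ of $K$, and $\eta>0$. There is $\delta>0$ such that, for $z\in K$ and $z'\in K'$,

$$(17)\qquad\psi(z')\le\psi(z)+\delta,\quad\ell_{z'}(z)\le1+\delta\quad\Longrightarrow\quad\|p(z')-p(z)\|\le\eta.$$

Otherwise, compactness gives $z$ and $z'$ with $\psi(z')\le\psi(z)$, $\langle\pi(z'),z-z'\rangle\le0$ and $p(z')\neq p(z)$. If $\langle\pi(z),h\rangle>0$, then $\psi(z+th)>\psi(z')$ for small $t>0$. By quasi-concavity,

$$0\le\langle\pi(z'),z+th-z'\rangle\le t\langle\pi(z'),h\rangle.$$

This forces $\pi(z')=\pi(z)$, a contradiction.

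For $z\in K$ and small $t>0$, the point $z'=z+tz_0\in K'$ satisfies $\psi(z')<\psi(z)+\delta$ and $\ell_{z'}(z)<1$. Hence there are $z_1,\dots,z_n\in K'$ such that every $z\in K$ has an index $k$ with

$$(18)\qquad\psi(z_k)<\psi(z)+\delta,\qquad\ell_{z_k}(z)<1.$$

Order the points so that $\psi(z_1)\le\dots\le\psi(z_n)$. Consider

$$u^*(z)=\sum_k\mu_kU(s_k\ell_{z_k}(z)),$$

whose gradient is $\sum_k\nu_k(z)\pi(z_k)$, where

$$\nu_k(z)=\mu_kg_kU'(s_k\ell_{z_k}(z)),\qquad g_k=s_k/w(z_k).$$

Assertion 1 implies that $U'(s)/U'((1+\delta)s)$ is unbounded as $s\to\infty$. Given $R>0$, we can therefore choose $s_k$ and $\mu_k>0$, successively for $k=n,\dots,1$, so that $g_k>1$ and

$$\mu_kg_kU'((1+\delta)s_k)\le\frac1n,\qquad\mu_kg_kU'(s_k)\ge R\Big(1+\sum_{j>k}\max_K\nu_j\Big).$$

Let $z\in K$ and let $k$ satisfy (18). The indices $j$ with $j>k$ or $\ell_{z_j}(z)>1+\delta$ have total weight at most $\nu_k(z)/R$. For all other indices, (17) gives $\|p(z_j)-p(z)\|\le\eta$. For large $R$, the ratio $u^*_q/u^*_x$ is thus within $2\eta$ of $p$ on $K$.

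It remains to approximate $u^*$ by Brownian value functions. Normalize $\sum\mu_k=1$. Let $\iota$ be a function of $B_{T/2}$ that takes each value $1,\dots,n$ with positive probability. Let $G_k$ be an event determined by $W_T-W_{T/2}$ with $\mathbb Q(G_k)=1/g_k$.

Give the sets $\{\iota=k\}\cap G_k$ and $\{\iota=k\}\setminus G_k$ the $\mathbb P$-probabilities $(1-\varepsilon)\mu_k$ and $\varepsilon\mu_k$, with $d\mathbb P/d\mathbb Q$ constant on each. Put $f=g_kp(z_k)$ on the first set and $f=0$ on the second.

Wealth processes bounded from below are supermartingales under $\mathbb Q(\,\cdot\mid\iota=k)$. Jensen's inequality on the $2n$ sets, together with replication on $[T/2,T]$, shows that for $z\in\mathcal O$

$$u(z)=\sum_k\mu_k\max\big\{(1-\varepsilon)U(a)+\varepsilon U(b):\ a,b\ge0,\ a+(g_k-1)b=s_k\ell_{z_k}(z)\big\}.$$

This tends to $u^*(z)$ as $\varepsilon\to0$. Hence the marginal prices converge uniformly on $K$.

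$3\Rightarrow1$: If assertion 1 fails, there is $\eta\in(0,1)$ such that $U'(2s)\ge4\eta U'(s)$ for $s\ge1/2$. Consider any model with one claim and with $z'=(1+\eta,1)\in\mathcal K$. Let $\xi=\xi(z_0)$ and $(y,y\hat p)\in\partial u(z_0)$. By Lemma 1, $\mathbb E[U'(\xi)]\le y=\mathbb E[\xi U'(\xi)]$. Hence

$$u(2,0)-u(1,0)\ge\mathbb E[\xi U'(2\xi)]\ge4\eta\,\mathbb E[\xi U'(\xi)I_{\{\xi\ge1/2\}}]\ge2\eta y.$$

If $\hat p\le\eta$, then $u(z')\le u(1,0)+y(\eta+\hat p)\le u(2,0)$. In that case every $\hat p'\in\mathcal P(z')$ satisfies $\hat p'\le1-\eta$. So no $U$-consistent rule has $p(z_0)=0$ and $p(z')=2$.

There is, however, a rational rule with these values. Take a smooth concave $\chi$ with $\chi'=1$ on $(-\infty,-1]$ and $\chi'=0$ on $[1,\infty)$. On $\{x>0,\ x+2q>0\}$ put

$$\psi(x,q)=x+2q+\chi\big(5(x-1)/\eta-x-2q\big).$$

Then $\psi$ is concave and $\psi_x\ge1$. The ratio $p=\psi_q/\psi_x$ takes values in $[0,2]$, so it is a pricing rule, and it has the stated values. $\square$

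REMARK 2. For given $K$ and $\eta$, the construction of $u^*$ uses $U$ only on a compact interval. Start from a smooth $U$ with $U''<0$ that satisfies assertion 1, and modify it outside this interval. It follows that every rational rule is a locally uniform limit of Brownian prices for utilities satisfying Assumption 1, if the utility may vary along the sequence.

**6. Power utilities and continuous stock prices.** In this section $U'(s)=s^{-\gamma}$ with $\gamma>0$, and $\mathcal O$ is an open convex cone containing $z_0$.

In any model, define the certainty equivalent $C$ on $\mathcal K$ by $u(z)=u(C(z),0)$. By scaling, $u$ is an increasing affine function of $U(C)$, and $C$ is positive and homogeneous with $C(z_0)=1$. Being also quasi-concave, $C$ is concave. Euler's identity shows that the supergradients of $\log C$ at $z$ are

$$(19)\qquad\frac{(1,\hat p)}{\langle(1,\hat p),z\rangle},\qquad\hat p\in\mathcal P(z).$$

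THEOREM 6. *A pricing rule $p$ on $\mathcal O$ is $U$-consistent if and only if $p=C_q/C_x$ for a positive, concave, homogeneous and continuously differentiable function $C$ on $\mathcal O$ with $C(z_0)=1$.*

PROOF. Let $C^n$ be the certainty equivalents in a sequence of models whose prices converge to $p$ locally uniformly. By (19), the supergradients of $\log C^n$ converge locally uniformly to $\pi/w$. Since $C^n(z_0)=1$, the $C^n$ converge to a function $C$ with $\nabla\log C=\pi/w$. This function has the stated properties.

Conversely, concavity and homogeneity give $C(z_j)\le\ell_{z_k}(z_j)C(z_k)$. So the ratio in (5) is at most one for $\xi_k=C(z_k)$, and Theorem 1 applies. $\square$

The function $C$ is determined by $p$, and the condition does not depend on $\gamma$. For continuous markets the answer involves

$$(20)\qquad M\triangleq C\,C_x^{-1/\gamma}=C^{1-1/\gamma}w^{1/\gamma}.$$

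This is the sure wealth whose marginal utility equals $\partial_xU(C)$.

By the *basis risk model* we mean the market

$$dS_t=\sigma S_t(\vartheta\,dt+dW_t),$$

with fixed constants $\sigma>0$ and $\vartheta\in\mathbf R$, in the filtration of two independent $\mathbb P$-Brownian motions $W$ and $B$. This is the market of [11] and [15], Section 7. We allow the claims to depend on the paths.

THEOREM 7. *For a pricing rule $p$ on $\mathcal O$, the following assertions are equivalent:*

1. *The rule $p$ is $U$-consistent in the class of models with continuous $S$ and an arbitrary filtration.*

2. *The rule $p$ is $U$-consistent in the basis risk model, with only the claims allowed to vary.*

3. *The rule $p$ satisfies the condition of Theorem 6, and the function $M$ in (20) is concave.*

The proof rests on three lemmas. The first establishes the additional law.

LEMMA 3. *If $S$ is continuous, then $u$ is continuously differentiable in $x$, and $u_x^{-1/\gamma}$ is concave and homogeneous on $\mathcal K$.*

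PROOF. Let $y(z)$ be the right derivative of $u$ in $x$. It is the first coordinate of a supergradient, and $y^{-1/\gamma}$ is homogeneous.

Take $z^1,z^2\in\mathcal K$ and $\varepsilon>0$, and put $z=z^1+z^2+\varepsilon z_0$. Let $X^1,X^2,X$ be the optimal processes at $z^1,z^2,z$, and let $\xi^1,\xi^2,\xi$ be the corresponding terminal wealths.

Let $Z$ be the process $X-X^1-X^2$ stopped when it first hits zero. By continuity, $Z$ is a nonnegative wealth process with $Z_0=\varepsilon$. On $\{Z_T>0\}$ we have

$$\xi=\xi^1+\xi^2+Z_T.$$

The process $X-Z$ equals $X^1+X^2$ before the hitting time and $X$ after it. Thus $X-Z\in\mathcal X(z^1+z^2)$. Apply Lemma 1 at $z$ to $X-Z$, and at $z^i$ to $Z$. This gives

$$\mathbb E[\xi^{-\gamma}Z_T]\ge\varepsilon y(z),\qquad\mathbb E[(\xi^i)^{-\gamma}Z_T]\le\varepsilon y(z^i).$$

The functional $\Phi(\xi)=(\mathbb E[\xi^{-\gamma}Z_T]/\varepsilon)^{-1/\gamma}$ is increasing. It is also superadditive, by Minkowski's inequality for negative exponents. Therefore

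$$y(z)^{-1/\gamma}\ge\Phi(\xi)\ge\Phi(\xi^1)+\Phi(\xi^2)\ge y(z^1)^{-1/\gamma}+y(z^2)^{-1/\gamma}.$$

Let $\varepsilon\downarrow0$ and use the right-continuity of $y$ in $x$. We obtain that $y^{-1/\gamma}$ is superadditive, hence concave, hence continuous. $\square$

REMARK 3. Let $m=1$ and let $S$ be continuous. Lemma 3 and Euler's identity $qC_q=C-xC_x$ show that the marginal price is unique and locally Lipschitz on $\mathcal K\cap\{q\ne0\}$. Siorpaes [21] notes the lack of uniqueness criteria at general points of $\mathcal K$. For nonuniqueness in the presence of a second endowment, see Larsen, Soner and Žitković [17].

The converse goes through a deterministic problem. Let $0=t_0<t_1<\dots<t_n=1$, $\Delta_i=t_i-t_{i-1}$ and $p_1,\dots,p_n\in\mathbf R^m$. On the cone where all the numbers $b_j\triangleq x+\langle q,p_j\rangle$ are positive, define

$$(21)\qquad u^*(z)\triangleq\max\Big\{\sum_i\Delta_iU(c_i):\ c_i\ge0,\ \sum_{i\le j}\Delta_ic_i\le b_j\text{ for }1\le j\le n\Big\}.$$

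This is the problem of a saver who cannot borrow and who has received the total amount $b_j$ by time $t_j$.

LEMMA 4. *We have $u^*(x,0)=U(x)$ and $u^*_x(z)=U'(\min_jb_j/t_j)$.*

PROOF. The first assertion follows from Jensen's inequality.

The maximizer $c$ is strictly positive. It is nondecreasing in $i$, because consumption can always be postponed. Hence $c_1t_j\le b_j$ for all $j$. If $j$ is the first binding constraint, consumption can also be advanced among the first $j$ dates. So $c_1=\dots=c_j=b_j/t_j$, and therefore $c_1=\min_jb_j/t_j$.

A small change of $x$, of either sign, can be absorbed by changing $c_1$ alone. Since $u^*$ is concave, it follows that $u_x^*=U'(c_1)$. $\square$

LEMMA 5. *In the basis risk model with $\vartheta=0$, there are claims taking finitely many values whose value functions converge pointwise to $u^*$.*

PROOF. Fix times $0=s_0<\dots<s_{2n}=T$ and $\varepsilon\in(0,1)$. For $1\le j<n$, define two trials:

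- the first is determined by the increment of $W$ on $[s_{2j-2},s_{2j-1}]$ and succeeds with probability $\Delta_j/(1-t_{j-1})$;
- the second is determined by the increment of $B$ on $[s_{2j-1},s_{2j}]$ and succeeds with probability $\varepsilon$.

Let $\iota$ and $\tau$ be the indices of the first successful $W$-trial and the first successful $B$-trial. Each equals $n$ if there is no success. They are independent, and $\mathbb P(\iota=i)=\Delta_i$. With $p_0=0$, put

$$a_i=\frac{p_i-p_{i-1}}{\Delta_i},\qquad f=a_\iota I_{\{\iota\le\tau\}}.$$

Then $\mathbb E[f\mid\tau=j]=p_j$.

*Lower bound.* Let $c$ be strictly positive and feasible in (21), with equality in the last constraint and strict inequality in the others. Such vectors approximate the maximizer: decrease its first entry and increase its last.

The martingale $\mathbb E[c_\iota-\langle q,a_\iota\rangle\mid\mathcal F_t]$ is a bounded wealth process starting at $x$. Stop it at $s_{2\tau}$. Including the claims, the terminal wealth equals $c_\iota$ on $\{\iota\le\tau\}$. On $\{\tau=j<\iota\}$ it equals

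$$\frac1{1-t_j}\Big(b_j-\sum_{i\le j}\Delta_ic_i\Big)>0.$$

Hence $z$ is feasible, and the expected utility tends to $\sum\Delta_iU(c_i)$ as $\varepsilon\to0$.

*Upper bound.* Let $X\in\mathcal X(z)$. It is bounded from below. Since $B$ is independent of $W$, it is a supermartingale under $\mathbb P$ and under each $\mathbb P(\,\cdot\mid\tau=j)$.

The claims are known at the stopping time $\nu=s_{2\iota-1}$. By Jensen's inequality, $\xi=X_\nu+\langle q,f\rangle\ge0$ has at least the expected utility of $X_T+\langle q,f\rangle$. Moreover,

$$\mathbb E[\xi\mid\tau=j]\le b_j.$$

Put $c_i=\mathbb E[\xi\mid\iota=i\le\tau]$. The $B$-trials with indices at least $i$ are independent of $\mathcal F_{s_{2i-1}}$. Therefore

$$\mathbb E[\xi I_{\{\iota=i\}}\mid\tau=j]=\Delta_ic_i,\qquad i\le j.$$

It follows that $c$ is feasible in (21).

The event $\{\tau<\iota\}$ contributes at most $O(\varepsilon)$ to the expected utility. Indeed, $U^+(\xi)\le\text{const}\,(1+\xi)$, and $\mathbb P(\tau=j)\le\varepsilon$ for $j<n$. The remaining events contribute at most

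$$\sum_i(1-\varepsilon)^{i-1}\Delta_iU(c_i)\le u^*(z)+O(\varepsilon).$$

To see the last inequality, subtract from $U$ the constant $U(\max_ib_i/\Delta_i)$, which makes all the terms nonpositive. These estimates are uniform in $X$. $\square$

PROOF OF THEOREM 7. $2\Rightarrow1$ is trivial.

$1\Rightarrow3$: In the proof of Theorem 6, both $C^n$ and $\partial_x\log C^n$ converge. So the functions $C^n(C^n_x)^{-1/\gamma}$ converge to $M$. They are concave by Lemma 3.

$3\Rightarrow2$: We first reduce to $\vartheta=0$. Let $N$ be the Merton wealth process,

$$dN_t=(\vartheta/\gamma)N_t(\vartheta\,dt+dW_t),\qquad N_0=1.$$

Let $\mathbb R$ have density proportional to $N_T^{1-\gamma}$. Under $\mathbb R$, the processes $\widetilde W_t=W_t+(1-1/\gamma)\vartheta t$ and $B$ are independent Brownian motions. By Itô's formula, $X$ is a wealth process exactly when $X/N$ is a constant plus a stochastic integral with respect to $\widetilde W$. Finally, $\mathbb E[U(N_T\xi)]$ is an increasing affine function of $\mathbb E_{\mathbb R}[U(\xi)]$. Thus, for bounded $g$, the claims $N_Tg$ have the same marginal prices as the claims $g$ in the driftless model.

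By Lemma 5 and the convergence of supergradients, it now suffices to approximate $U(C)$ on $\mathcal O$ by functions of the form (21).

The function $M$ is positive, concave and homogeneous, and $M(z_0)=1$. Its supergradients are therefore linear functions that dominate $M$ on $\mathcal O$, and their values at $z_0$ are at least one. Take the supergradients at the first $n$ points of a dense sequence that starts at $z_0$. Multiply all but the first by factors in $(1,1+1/n)$ so that their values at $z_0$ become distinct. After reordering, their minimum has the form

$$M^n(z)=\min_j\frac{x+\langle q,p_j\rangle}{t_j},\qquad0<t_1<\dots<t_n=1.$$

We have $M^n\ge M$ and $M^n\to M$ on $\mathcal O$.

Let $u^n$ be the corresponding function (21). By scaling and concavity, $u^n=U(C^n)$ for a positive, concave, homogeneous $C^n$ with $C^n(z_0)=1$. For $(x,q)\in\mathcal O$ and $R>x$, Lemma 4 gives

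$$u^n(R,q)-u^n(x,q)=\int_x^RM^n(s,q)^{-\gamma}\,ds\ \longrightarrow\ U(C(R,q))-U(C(x,q)).$$

Choose $b$ such that $(b,\pm q)\in\mathcal O$. By superadditivity, both $C^n(R,q)$ and $C(R,q)$ lie in $[R-b,R+b]$ for $R>b$. Hence

$$\limsup_{n\to\infty}|u^n(x,q)-U(C(x,q))|\le U(R+b)-U(R-b).$$

The right-hand side tends to zero as $R\to\infty$, which completes the proof. $\square$

REMARK 4. The proof shows that, for a power investor, continuous incomplete markets and deterministic borrowing constraints produce the same pricing rules in the limit.

It also shows what prices reveal about risk aversion. Indicating the dependence of $M$ on $\gamma$, we have

$$M_{\gamma'}=C^{1-\gamma/\gamma'}M_\gamma^{\gamma/\gamma'},\qquad\gamma'>\gamma.$$

So the concavity of $M_\gamma$ implies that of $M_{\gamma'}$. If the market and the claims are unknown but stock prices are continuous, a rule can bound $\gamma$ only from below. If jumps are allowed, Theorem 6 shows that it gives no bound at all.

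**7. An example.** Consider a power investor and one claim. Let $p(x,q)=P(q/x)$, where $P$ is twice continuously differentiable on an open interval containing zero and $1+s'P(s)>0$ for all $s,s'$ in this interval.

Write $C(x,q)=x\,c(q/x)$ and $\omega(s)=1+sP(s)$. Then $c'/c=P/\omega$ and $c''/c=P'/\omega^2$. By Theorem 6, the rule is $U$-consistent if and only if

$$P'\le0.$$

Next, $M(1,s)=c^{1-1/\gamma}\omega^{1/\gamma}$. Differentiating twice and applying Theorem 7, we find that the rule is $U$-consistent in continuous markets if and only if, in addition,

$$(22)\qquad(1+sP)\big[(1+\gamma)P'+sP''\big]+(1-\gamma)\,sP'\Big(P+\frac{sP'}\gamma\Big)\le0.$$

For logarithmic utility, $\gamma=1$, this says that $sP(s)$ is concave. In other words, the value $q\,p(x,q)$ that the investor assigns to the position is concave in its size.

Every linear rule $P(s)=p_0-\delta s$ with $\delta\ge0$ passes this test. The rule

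$$P(s)=-\tfrac12\tanh s,\qquad|s|<2,$$

is decreasing, but $(sP)''=(s\tanh s-1)/\cosh^2s$ is positive at $s=3/2$. For a logarithmic investor, this rule can therefore be approximated in finite one-period models, but not in models with continuous stock prices, whatever the filtration and the claims.

The left-hand side of (22) equals $\gamma P'+O(1)$ as $\gamma\to\infty$, uniformly for $|s|<2$. For a sufficiently risk-averse investor, the same rule can thus be approximated in the Black and Scholes model with basis risk.
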